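\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\D}{\mathcal{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\snc}{\mathrm{snc}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\pD}{{}^{\mathfrak p}D}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}

\begin{document}
\title{The dual complex of non-maximal Calabi--Yau degenerations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

A \emph{Calabi--Yau degeneration} is a projective morphism
$f\colon X\to (0\in C)$ with connected fibers onto a smooth pointed complex
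curve such that $X_0:=f^*(0)$ is reduced, $(X,X_0)$ is dlt and
$K_X\sim_{\Q,f}0$. After a base change, every projective family of manifolds
with trivial canonical class over $C\setminus\{0\}$ has such a model
\cite{Fuj11}. Up to PL homeomorphism, the dual complex $\D(X_0)$ does not
depend on the model \cite{dFKX}. Set
$$
n:=\dim X_t\quad\mbox{and}\quad k:=\dim \D(X_0).
$$
The degeneration is \emph{maximal} if $k=n$.

For K3 surfaces, $\D(X_0)$ is a sphere in the maximal case and a point or an
interval otherwise \cite{Kul77}. In higher dimensions one expects that a
non-maximal degeneration of irreducible Calabi--Yau or hyperk\"ahler manifolds
has a contractible dual complex, as degenerations of rationally connected
varieties do by \cite[Thm.4]{dFKX}. Standard arguments show that this complex is
simply connected and $\Q$-acyclic. The problem is therefore to exclude torsion
in its homology, and Hodge theory gives no information about torsion.

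Our main result excludes torsion in the top three degrees, for all $n$ and $k$.
This settles the problem for $k\leq 4$.

\begin{thm}\label{main.thm}
Let $f\colon X\to(0\in C)$ be a Calabi--Yau degeneration with $k<n$. Assume that
the general fiber $X_t$ is smooth and simply connected, and that either
$H^i(X_t,\mathcal O_{X_t})=0$ for $0<i<n$ or $X_t$ is an irreducible
hyperk\"ahler manifold.
\begin{enumerate}
\item $\D(X_0)$ is simply connected and $\tilde H_i(\D(X_0),\Z)=0$ for
$i\geq k-2$.
\item If $k\leq 4$ then $\D(X_0)$ is contractible.
\item If $k\leq 3$ then $\D(X_0)$ is a PL ball. If $k=4$ then it is an integral
homology manifold with boundary.
\end{enumerate}
\end{thm}

The central fiber is not assumed to have normal crossings. By \cite{NX16},
$\D(X_0)$ is the essential skeleton of the generic fiber over $\C((t))$, and it
is a deformation retract of the Berkovich analytification. Thus we get the
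following.

\begin{cor}
For every non-maximal degeneration as in Theorem \ref{main.thm} with $n\leq 5$,
the Berkovich analytification of the generic fiber is contractible.
\end{cor}

Theorem \ref{main.thm} falls short of the expected statement, since we do not
prove contractibility for $k\geq 5$. The first group that remains undetermined
is $H_2(\D(X_0),\Z)$ for $k=5$. Simple connectedness of $X_t$ is not enough if
$X_t$ has terminal singularities, even for $k=3$; see Example
\ref{terminal.exmp}.

Poincar\'e duality cannot be used on $\D(X_0)$ itself, since the links of its
cells are not known to be spheres or balls. It can be used on the open subset
$$
\D^{\reg}(X_0):=\D(X_0)\setminus\bigl(\mbox{the $(k-3)$-skeleton}\bigr),
$$
which is always a manifold with boundary. We must therefore understand covers of
$\D(X_0)$ that are branched in codimension $\geq 3$. The next result shows that
the general fiber controls those that are cyclic of prime order.

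\begin{thm}\label{H1.thm}
Let $f\colon X\to(0\in C)$ be a Calabi--Yau degeneration such that
$K_X+X_0\sim 0$, and let $X_t^{\sm}$ be the smooth locus of a general fiber.
Then, for every prime $p$,
$$
\dim H^1\bigl(\D^{\reg}(X_0),\F_p\bigr)\leq \dim H^1\bigl(X_t^{\sm},\F_p\bigr).
$$
\end{thm}

A cover of $\D^{\reg}(X_0)$ gives a cover of the union of those strata of $X_0$
that have dimension $\leq n-k+2$. We extend it over the larger strata one at a
time. The extensions may ramify at singular points of the strata, and the
induction works only if this ramification stays under control. The right
condition is to be unramified along every divisor of discrepancy $\leq 0$. Our
main technical result is a Lefschetz theorem for such covers.

\begin{thm}\label{lef.thm}
Let $(Y,\Delta)$ be a projective dlt pair such that $\Delta$ is reduced,
$K_Y+\Delta\sim 0$ and $\dim\D(\Delta)\geq 2$. Let $\pi\colon \tilde Y\to Y$ be
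a projective log resolution and write
$$
K_{\tilde Y}+\Theta-N=\pi^*(K_Y+\Delta),
$$
where $\Theta$ and $N$ are effective and have no common components. Then, for
every prime $p$, the restriction map
$$
H^1\bigl(\tilde Y\setminus N,\F_p\bigr)\to H^1\bigl(\Theta\setminus N,\F_p\bigr)
$$
is surjective.
\end{thm}

No positivity is required of $\Delta$, and $Y$ need not be rationally connected.

\medskip

{\it History.} Kontsevich and Soibelman \cite{KS01} proposed that maximal
degenerations of strict Calabi--Yau manifolds give spheres; see also
\cite[Question 7]{KX16}. The pseudo-manifold structure of $\D(X_0)$ was
established by Nicaise and Xu \cite{NX16}. Its dimension and rational homology
in the hyperk\"ahler case are studied in \cite{KLSV}. For certain degenerations
of Hilbert schemes and generalized Kummer varieties, the homeomorphism type is
computed in \cite{BM19,HHZ26}.

The closest earlier work is by Koll\'ar and Xu \cite{KX16}. For a log
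Calabi--Yau pair $(Y,\Delta)$ with $\dim\D(\Delta^{=1})\geq 2$, they show that
$\pi_1(Y^{\sm})$ surjects onto the fundamental group of the dual complex. They
deduce the sphere conjecture for $n\leq 3$, and for $n=4$ when the central fiber
has simple normal crossings. Their method is to pass to a model on which the
boundary supports a relatively ample divisor and then to apply a Lefschetz
theorem. We use both their model and this idea. Their covers are unramified
along the entire boundary, whereas ours are not. The new ingredient is the
birationally invariant ramification condition, which allows the argument to be
iterated over the strata. Its invariance is proved by the weak factorization
argument of \cite[Prop.11]{dFKX}.

\begin{say}[Notation and Conventions]
We work over $\C$ and use the terminology of \cite{KM98,Kol13}. Dual complexes
are as in \cite{dFKX}. The simple normal crossing (snc) locus of a pair
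$(Y,\Delta)$ is denoted by $Y^{\snc}$, and $Y\setminus N$ means the complement
of the support of $N$.

Fix a prime $p$. When no coefficients are shown, cohomology is taken with
coefficients in $\F_p$, in the Euclidean topology. A \emph{torsor} is a
principal $\Z/p$-cover. Torsors are algebraic, and they are classified by $H^1$.

A \emph{Gorenstein dlt pair} is a dlt pair $(Y,\Delta)$ such that $\Delta$ is
reduced and $K_Y+\Delta$ is Cartier. Its discrepancies are integers, so
$Y\setminus\Delta$ has canonical Gorenstein singularities. The strata of
$\Delta$ are normal, and adjunction makes each stratum $S$ into a Gorenstein dlt
pair $(S,\Delta_S)$. Here $\Delta_S$ is the union of the strata properly
contained in $S$ \cite[Sec.4.2]{Kol13}.
\end{say}

\section{Admissible covers}

We start with an elementary gluing lemma.

\begin{lem}\label{glue.lem}
Let $F=\bigcup F_i$ be a reduced scheme of finite type. Assume that every
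connected component of every intersection of its irreducible components $F_i$ is
irreducible and normal. Let $O\subset F$ be a Zariski open set that meets all
these strata. Then restriction of torsors from $F$ to $O$ is fully faithful. A
torsor on $O$ extends to $F$ iff its restriction to $O\cap F_i$ extends to $F_i$
for every $i$.
\end{lem}

\begin{proof}
To give a torsor on $F$ is to give torsors on the $F_i$ and isomorphisms on the
$F_i\cap F_j$ that satisfy the cocycle condition. On a normal, irreducible
variety, restriction of torsors to a dense Zariski open subset is fully
faithful. Hence gluing data and isomorphisms extend uniquely from $O$.
\end{proof}

\begin{defn}
Let $(Y,\Delta)$ be either a Gorenstein dlt pair or an snc pair whose
coefficients are integers $\leq 1$. A torsor on a dense open subset of $Y$ is
\emph{admissible} if it is unramified along every divisor $E$ over $Y$ with
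$a(E,Y,\Delta)\leq 0$. Admissible torsors form a subgroup $A(Y,\Delta)$ of the
Galois cohomology group $H^1(\C(Y))$.

Next let $O$ run through the open subsets of $\Delta^{=1}$ that meet all of its
strata. We denote by
$$
A^{\partial}(Y,\Delta)\subset \varinjlim_O H^1(O)
$$
the group of classes whose restriction to each irreducible component $S$ of
$\Delta^{=1}$ is admissible for the adjoint pair $(S,\Delta_S)$.

A crepant birational map that matches up the strata and is an isomorphism at
their generic points changes neither group.
\end{defn}

\begin{lem}\label{snc.lem}
Let $(Y,\Theta-N)$ be an snc pair, where $\Theta$ is reduced, $N$ is effective
and integral, and they have no common components. Then
$$
A(Y,\Theta-N)=H^1(Y\setminus N)\quad\mbox{and}\quad
A^{\partial}(Y,\Theta-N)=H^1(\Theta\setminus N).
$$
\end{lem}

\begin{proof}
Every prime divisor on $Y\setminus N$ has discrepancy $0$ or $-1$. By purity of
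the branch locus, an admissible torsor therefore extends to $Y\setminus N$.

Conversely, suppose that the center of $E$ is contained in $N$. Since
$(Y,\Theta+N_{\rm red})$ is lc,
$$
a(E,Y,\Theta-N)\geq -1+\operatorname{ord}_E N_{\rm red}+\operatorname{ord}_E N\geq 1.
$$
So every torsor on $Y\setminus N$ is admissible. The second equality follows by
applying the first one to the components of $\Theta$ and using Lemma
\ref{glue.lem}.
\end{proof}

A dlt pair has a log resolution that is an isomorphism over its snc locus
\cite{Sza94}. Thus admissible torsors always extend over the snc locus, and in
both cases there is a restriction map
$$
\rho\colon A(Y,\Delta)\to A^{\partial}(Y,\Delta).
$$

\begin{prop}\label{inv.prop}
For projective pairs as above, surjectivity of $\rho$ depends only on the
crepant birational equivalence class of $(Y,\Delta)$.
\end{prop}

\begin{proof}
We may assume that both pairs are snc. By weak factorization \cite{AKMW02}, used
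as in the proof of \cite[Prop.11]{dFKX}, it is enough to consider one crepant
blow-up
$$
\pi\colon (Y',\Theta'-N')\to (Y,\Theta-N)
$$
whose center is smooth and has simple normal crossings with $\Theta+N$.

Suppose that the center is not a stratum of $\Theta$. Then it contains no
stratum, and the exceptional divisor is not a component of $\Theta'$. So $\pi$
matches up the strata and is an isomorphism at their generic points. Neither
group changes.

If the center is a stratum of $\Theta$, then $N'=\pi^*N$ and
$\Theta'=\pi^{-1}(\Theta)$. The maps $Y'\setminus N'\to Y\setminus N$ and
$\Theta'\setminus N'\to\Theta\setminus N$ are proper and their fibers are
projective spaces. They induce isomorphisms on $H^1$, compatibly with
restriction.
\end{proof}

On a singular model, admissible torsors extend in codimension 2.

\begin{lem}\label{codim2.lem}
Let $(Y,\Delta)$ be a Gorenstein dlt pair. There is a closed subset
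$Z\subset\Delta\setminus Y^{\snc}$, of codimension $\geq 3$ in $\Delta$, such
that every class in $A^{\partial}(Y,\Delta)$ extends uniquely to
$\Delta\setminus Z$.
\end{lem}

\begin{proof}
The group is finite by Lemma \ref{snc.lem}, so we may treat one class at a time.
By Lemma \ref{glue.lem}, we may work on one component $(S,\Delta_S)$. The torsor
extends over $S^{\sm}$ by purity. It remains to extend it over a singular point
$\eta\in S$ of codimension 2.

The point $\eta$ is not in $\Delta_S$. Otherwise $(S,\Delta_S)$ would have a plt
cyclic quotient singularity of some order $m>1$ at $\eta$. The different would
then have coefficient $1-\frac1m$ there \cite[Sec.3.3]{Kol13}, which is
impossible because $K_S+\Delta_S$ is Cartier.

Thus $\eta$ is a Du Val singularity. The exceptional divisors of its minimal
resolution have discrepancy $0$. By admissibility and purity, the torsor extends
over this resolution. The geometric exceptional fiber is a tree of smooth
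rational curves, hence it is simply connected. By proper base change, the torsor
is trivial over the strict Henselization at $\eta$. So it extends over $\eta$.
\end{proof}

\section{A Lefschetz theorem}

\begin{say}[Perverse sheaves]\label{perv.say}
Let $\pD^{\geq0}(V)$ refer to the middle perverse $t$-structure on constructible
complexes of $\F_p$-vector spaces on a variety $V$. We need the following
standard facts; see \cite[Sec.4]{BBD} and \cite[Secs.5.1--5.2]{Dim04}.
\begin{enumerate}
\item Objects of $\pD^{\geq 0}(V)$ have no cohomology sheaves in degrees
$<-\dim V$.
\item If $V$ is a local complete intersection (lci) of pure dimension $m$, then
$\F_p[m]\in\pD^{\geq0}(V)$.
\item The following functors preserve $\pD^{\geq0}$: $Rg_*$ for an open
immersion $g$, $i^!$ for a closed immersion $i$, and $Rq_!$ for an affine
morphism $q$.
\end{enumerate}
They have two consequences. Suppose that $\mathcal K[m]\in\pD^{\geq0}(V)$.
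\begin{enumerate}\setcounter{enumi}{3}
\item If there is an affine morphism $V\to T$, then $H^i_c(V,\mathcal K)=0$ for
$i<m-\dim T$.
\item If $D\subset V$ is the support of an effective $\Q$-Cartier divisor, then
$\mathcal K|_D[m-1]\in\pD^{\geq0}(D)$.
\end{enumerate}
For (5), note that $j\colon V\setminus D\to V$ is affine, and use the triangle
$j_!j^*\mathcal K\to \mathcal K\to \mathcal K|_D$.

For a variety $U$ of dimension $m$, let $g\colon U^{\rm lci}\to U$ be the
inclusion of its lci locus and set $\mathcal K_U:=Rg_*\F_p$. By (2) and (3),
$\mathcal K_U[m]\in\pD^{\geq0}(U)$.
\end{say}

\begin{prop}\label{van.prop}
Let $Y$ be a normal, projective variety of dimension $m$, let $\Delta$ be a
reduced $\Q$-Cartier divisor and set $U:=Y\setminus\Delta$. Assume that
$$
H^i_c(U,\mathcal K_U)=0\quad\mbox{for } i\leq 2. \eqno{(*)}
$$
Let $Z\subset Y$ be a closed subset such that $U\setminus Z=U^{\rm lci}$ and
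$\dim(Z\cap\Delta)\leq m-4$. Then
$H^1(Y\setminus Z)\to H^1(\Delta\setminus Z)$ is an isomorphism.
\end{prop}

\begin{proof}
Let $j\colon U\to Y$ be the inclusion. Set $\mathcal P:=j_!\mathcal K_U$ and
$Z_0:=Z\cap\Delta$. Since $j$ is affine, $\mathcal P[m]\in\pD^{\geq0}(Y)$. By
(\ref{perv.say}.1) and (\ref{perv.say}.3), $H^i_{Z_0}(Y,\mathcal P)=0$ for
$i\leq 3$. By $(*)$, $H^i(Y,\mathcal P)=0$ for $i\leq 2$. Hence
$$
H^i(Y\setminus Z_0,\mathcal P)=0\quad\mbox{for } i\leq 2.
$$
In $Y\setminus Z_0$, the closed subsets $Z\setminus Z_0$ and
$\Delta\setminus Z_0$ are disjoint. So, on $Y\setminus Z_0$, the complex
$\mathcal P$ is the derived push-forward from $Y\setminus Z$ of the extension by
zero of the constant sheaf on $U^{\rm lci}$. The groups displayed above are
therefore the relative cohomology groups $H^i(Y\setminus Z,\Delta\setminus Z)$.
The claim follows from the long exact sequence of the pair.
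\end{proof}

Models that satisfy $(*)$ come from the following result.

\begin{thm}[Koll\'ar--Xu, {\cite[Thm.49]{KX16}}]\label{KX.thm}
Let $(Y,\Delta)$ be a projective, $\Q$-factorial dlt pair with
$K_Y+\Delta\sim_{\Q}0$. There are a crepant birational map
$\phi\colon (Y,\Delta)\dashrightarrow(\bar Y,\bar\Delta)$ to a projective lc
pair and a morphism $q\colon \bar Y\to T$ such that
\begin{enumerate}
\item $\bar\Delta^{=1}$ is the support of an effective $q$-ample divisor,
\item every lc center of $(\bar Y,\bar\Delta)$ dominates $T$, and
\item $\phi^{-1}$ is an open embedding on $\bar Y\setminus\bar\Delta^{=1}$.
\end{enumerate}
\end{thm}

\begin{lem}\label{model.lem}
Let $(Y,\Delta)$ be as in Theorem \ref{lef.thm}. Then $(Y,\Delta)$ is crepant
birational to a projective, $\Q$-factorial, Gorenstein dlt pair whose open part
$U$ is terminal and satisfies $(*)$.
\end{lem}

\begin{proof}
Take a log resolution that is an isomorphism over $Y^{\snc}$, and run the MMP
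for its canonical class over $Y$ \cite{BCHM10}. We get a $\Q$-factorial,
terminal variety $Y_1\to Y$ with $K_{Y_1}$ relatively nef. Let $\Delta_1$ be the
log pull-back of $\Delta$. Then $-\Delta_1$ is relatively nef, so $\Delta_1$ is
effective by the negativity lemma. Since $Y_1\to Y$ is an isomorphism over
$Y^{\snc}$, the pair $(Y_1,\Delta_1)$ is dlt.

Apply Theorem \ref{KX.thm} to $(Y_1,\Delta_1)$. All discrepancies are integers,
so $\bar\Delta$ is reduced. The variety $U:=\bar Y\setminus\bar\Delta$ is
terminal, $\Q$-factorial and affine over $T$.

Set $m:=\dim Y$. As $\dim\D(\Delta)\geq 2$, a dlt modification of
$(\bar Y,\bar\Delta)$ has a stratum of dimension $\leq m-3$. This stratum
dominates $T$, so $\dim T\leq m-3$. Now $(*)$ follows from (\ref{perv.say}.4).

Finally take a $\Q$-factorial dlt modification of $(\bar Y,\bar\Delta)$. Over
$U$ it is small, hence an isomorphism. The preimage of $\bar\Delta$ has pure
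codimension 1, so it equals the new boundary. Thus the open part of this model
is still $U$.
\end{proof}

\begin{say}[Proof of Theorem \ref{lef.thm}]
By Lemma \ref{snc.lem} and Proposition \ref{inv.prop}, it is enough to show that
$\rho$ is surjective for a model $(Y,\Delta)$ as in Lemma \ref{model.lem}. Set
$m:=\dim Y$ and fix $\alpha\in A^{\partial}(Y,\Delta)$.

\emph{Step 1. Extension of $\alpha$.} Canonical singularities are lci in
codimension 2. Hence the closure of $U\setminus U^{\rm lci}$ meets $\Delta$ in
dimension $\leq m-4$. Let $Z$ be the union of this closure and of the subset
given by Lemma \ref{codim2.lem}. Note that $Z\cap Y^{\snc}=\emptyset$. By
Proposition \ref{van.prop}, $\alpha$ extends to a class
$\beta\in H^1(Y\setminus Z)$.

We must show that $\beta$ is unramified along every divisor $E$ with
$a(E,Y,\Delta)\leq0$. This is clear unless the center $P$ of $E$ lies in $Z$, so
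assume that it does. Then $E$ is exceptional and $P$ is disjoint from
$Y^{\snc}$. In particular, $P$ contains no lc center and $a(E,Y,\Delta)=0$.
Since $U$ is terminal, $P\subset Z\cap\Delta$. Thus $\dim P\leq m-4$.

\emph{Step 2. Extraction of $E$.} By \cite[Cor.1.4.3]{BCHM10} there is a
projective, birational morphism $h\colon Y'\to Y$, with $Y'$ $\Q$-factorial,
whose only exceptional divisor is $E$. As $Y$ is $\Q$-factorial, $E$ is the
whole exceptional set and $-E$ is $h$-ample \cite[2.62]{KM98}.

Set $\Delta':=h^{-1}_*\Delta$. Then $h\colon (Y',\Delta')\to(Y,\Delta)$ is
crepant and is an isomorphism over $Y^{\snc}$. Therefore $(Y',\Delta')$ is a
Gorenstein dlt pair and $A^{\partial}(Y',\Delta')=A^{\partial}(Y,\Delta)$.

We claim that $U':=Y'\setminus\Delta'$ also satisfies $(*)$. We have
$h^*\Delta=\Delta'+cE$ with $c>0$, so $\Delta'$ is $h$-ample. Hence
$E^{\circ}:=E\setminus\Delta'$ is affine over $P$, and
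$U'\setminus E^{\circ}=U$. Consider the exact sequence
$$
H^i_c(U,\mathcal K_U)\to H^i_c(U',\mathcal K_{U'})\to
H^i_c\bigl(E^{\circ},\mathcal K_{U'}|_{E^{\circ}}\bigr).
$$
The group on the left vanishes for $i\leq 2$. By (\ref{perv.say}.4--5), the
group on the right vanishes for $i<m-1-\dim P$, hence for $i\leq 2$. This proves
the claim.

\emph{Step 3. Comparison.} The construction of the extension in Step 1 uses only
$(*)$, so we can repeat it on $(Y',\Delta')$. We obtain a closed subset
$Z'\subset Y'$ of codimension $\geq 3$ and a class
$\beta'\in H^1(Y'\setminus Z')$ that extends $\alpha$. In particular, $\beta'$
is unramified along $E$.

The set $Z'':=Z\cup h(Z')$ again satisfies the assumptions of Proposition
\ref{van.prop} on $Y$, and $h$ is an isomorphism over $Y\setminus Z''$. By Lemma
\ref{glue.lem}, the classes $\beta$ and $\beta'$ have the same restriction to
$\Delta\setminus Z''$. By the injectivity in Proposition \ref{van.prop}, they
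agree on $Y\setminus Z''$. Thus $\beta$ is unramified along $E$. \qed
\end{say}

\section{Proofs of the main theorems}

\begin{say}[Local structure of the dual complex]\label{local.say}
Let $f\colon X\to(0\in C)$ be a Calabi--Yau degeneration with $K_X+X_0\sim0$.
Write $\D:=\D(X_0)$ and $\D^{\reg}:=\D^{\reg}(X_0)$. The link of the cell of a
stratum $S$ is $\D(\Delta_S)$, and $K_S+\Delta_S\sim0$. By \cite[4.37]{Kol13}
and \cite[Thm.2]{KX16}, such a link $L$ has the following properties.
\begin{enumerate}
\item $L$ has pure dimension. It is either connected or consists of two points.
\item $H^i(L,\Q)=0$ for $0<i<\dim L$.
\end{enumerate}
Since $\D$ is connected, it has pure dimension $k$, and all minimal strata have
dimension $d:=n-k$. The link of a $(k-1)$-cell consists of one or two points.
The link of a $(k-2)$-cell is a connected graph of valence $\leq2$, hence a
circle or an interval. So $\D^{\reg}$ is a $k$-dimensional manifold with
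boundary.

We also use the following well known fact.
\begin{enumerate}\setcounter{enumi}{2}
\item Let $V$ be a normal variety, projective and flat over $C$, with connected
fibers and with $V_0$ reduced. Then the specialization map
$\pi_1(V_t)\to\pi_1(V_0)$ is surjective.
\end{enumerate}
Indeed, over a small disc, $V$ retracts to $V_0$. By normality, its fundamental
group is a quotient of that of $V\setminus V_0$. The latter is generated by
$\pi_1(V_t)$ and any one lift of a loop around $0$. Such a lift can be chosen to
bound a local section through a smooth point of $V_0$.
\end{say}

\begin{say}[Proof of Theorem \ref{H1.thm}]
Take a projective log resolution of $(X,X_0)$ that is an isomorphism over the
snc locus, and write the log pull-back of $X_0$ as $\Theta-N$. The strata of
$\Theta$ correspond bijectively to those of $X_0$. Let
$F_j\subset\Theta\setminus N$ be the union of the sets $S\setminus N$, where $S$
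runs through the strata of $\Theta$ of dimension $\leq j$. We construct maps
$$
H^1(\D^{\reg})\hookrightarrow H^1(F_{d+2})\twoheadleftarrow
H^1(F_n)\hookrightarrow H^1(X_t^{\sm}).
$$

\emph{The first map.} The manifold $\D^{\reg}$ retracts onto the order complex
of the poset of cells of dimension $\geq k-2$. This is also the poset of strata
of dimension $\leq d+2$. A torsor on its order complex assigns a principal
$\Z/p$-set to each such stratum, together with compatible isomorphisms for
inclusions. These data glue the trivial torsors on the sets $S\setminus N$ to a
torsor on $F_{d+2}$. Each $S\setminus N$ is nonempty and connected, so a section
of the glued torsor gives a section of the original one. Thus the map is
injective.

\emph{The second map.} This is the restriction map. Let $S$ be a stratum of
$\Theta$ of dimension $j\geq d+3$, and let $\Theta_S$ be the union of the strata
properly contained in $S$. Then $(S,\Theta_S-N|_S)$ is a crepant log resolution
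of the corresponding stratum of $X_0$. Its dual complex has dimension
$j-d-1\geq2$. By Theorem \ref{lef.thm}, every torsor on $\Theta_S\setminus N$
extends to $S\setminus N$.

The space $F_j$ is obtained from $F_{j-1}$ by attaching the sets $S\setminus N$
along $\Theta_S\setminus N$, and these are disjoint outside $F_{j-1}$. So every
torsor on $F_{j-1}$ extends to $F_j$. Surjectivity follows by induction on $j$.

\emph{The third map.} We have $H^1(F_n)=A^{\partial}(X,X_0)$. By Lemma
\ref{codim2.lem}, this group embeds in $H^1(X_0\setminus Z)$ for some closed
$Z\subset X_0$ of codimension $\geq3$. After shrinking $C$, let $V\subset X$ be
the intersection of $n-2$ general very ample divisors. (For $n\leq2$ take
$V=X$.) Then $V$ is normal, and $V_0$ is reduced and disjoint from $Z$.

We claim that $H^1(X_0\setminus Z)\to H^1(V_0)$ is injective. We may assume that
$n\geq3$. For each component $S$ of $X_0$, the map
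$\pi_1(S\cap V)\to\pi_1(S\setminus Z)$ is surjective. This follows from the
normality of $S$ and the Lefschetz theorem for smooth quasi-projective varieties
\cite[II.1.2]{GM88}. Hence a section of a torsor over $V_0$ extends uniquely
over each $S\setminus Z$. These extensions agree along the double strata, which
are irreducible and meet $V_0$. This proves the claim.

By (\ref{local.say}.3), $H^1(V_0)$ embeds in $H^1(V_t)$. As $V_t$ is normal, the
latter embeds in $H^1(V_t\cap X_t^{\sm})$. By the same Lefschetz theorem, this
group is isomorphic to $H^1(X_t^{\sm})$. \qed
\end{say}

Duality turns Theorem \ref{H1.thm} into a statement about the top degrees.

\begin{cor}\label{tors.cor}
With the assumptions of Theorem \ref{H1.thm}, suppose that
$H_1(X_t^{\sm},\Z)=0$. Then $\D^{\reg}$ is orientable, $H_1(\D^{\reg},\Z)=0$,
and $H_i(\D,\Z)$ is torsion free for $i\geq k-2$.
\end{cor}

\begin{proof}
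Set $M:=\D^{\reg}$. By Theorem \ref{H1.thm}, $H^1(M,\F_p)=0$ for every $p$.
Since $M$ has the homotopy type of a finite complex, $H_1(M,\Z)=0$. In
particular $M$ is orientable.

The complement $\D\setminus M$ has dimension $\leq k-3$. So, for $i\geq k-1$,
Lefschetz duality gives
$$
H^i(\D,\Z)\cong H^i_c(M,\Z)\cong H_{k-i}(M,\partial M;\Z).
$$
The group $H_0(M,\partial M;\Z)$ is free. The group $H_1(M,\partial M;\Z)$
embeds in $H_0(\partial M,\Z)$, so it is free as well. By the universal
coefficient theorem, $H_{k-1}(\D,\Z)$ and $H_{k-2}(\D,\Z)$ are torsion free. The
top group $H_k(\D,\Z)$ is always free.
\end{proof}

\begin{say}[Proof of Theorem \ref{main.thm}]
Since $X_t$ is simply connected, its canonical class is trivial. After shrinking
$C$, the divisor $K_X$ is linearly equivalent to an integral, numerically
trivial divisor supported on $X_0$. As $X_0$ is reduced, this divisor is an
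integer multiple of $X_0$. Thus we may assume that $K_X+X_0\sim0$.

A connected cover of $\D$ induces a connected cover of $X_0$, by the gluing
construction used above. So $\D$ is simply connected by (\ref{local.say}.3).

Next we recall why $\D$ is $\Q$-acyclic. By \cite{NX16} and \cite{Ber09},
$H^i(\D,\Q)$ is the weight zero part of the limit mixed Hodge structure
$H^i_{\lim}$. Over $\C$ it embeds in $\operatorname{Gr}_F^0H^i_{\lim}$, which
has dimension $h^i(X_t,\mathcal O_{X_t})$. Since $k<n$, this settles the case
where these numbers vanish for $0<i<n$.

In the hyperk\"ahler case, $\operatorname{Gr}_F^0H^i_{\lim}$ is zero for odd
$i$. For $i=2j\leq n$, it is spanned by the $j$th power of a generator of
$\operatorname{Gr}_F^0H^2_{\lim}$, because $\operatorname{Sym}^jH^2\to H^{2j}$
is injective \cite{Ver96}. If this power had weight zero for one $j>0$, it would
have weight zero for every $j$. Then $H^n(\D,\Q)\neq0$, contradicting $k<n$.

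Now (1) follows from Corollary \ref{tors.cor}. If $k\leq4$, then $\D$ is simply
connected and all of its reduced homology vanishes. So it is contractible, which
proves (2).

For (3), note first that $\D=\D^{\reg}$ if $k\leq2$. In general, the link of a
$(k-3)$-cell is a compact, connected surface. It is orientable because
$\D^{\reg}$ is. By (\ref{local.say}.2), it is a sphere or a disc. Thus for
$k\leq3$ the complex $\D$ is a compact, contractible PL manifold. It is a ball,
by the Poincar\'e conjecture when $k=3$.

Let $k=4$, and remove small open conical neighborhoods of the vertices from
$\D$. By what we just saw, the remainder $W$ is a compact, orientable
$4$-manifold. Removing a graph from $W$ gives a space homotopy equivalent to
$\D^{\reg}$, so $H_1(W,\Z)=0$. Hence $H^2(W,\Z)$ is torsion free. By
(\ref{local.say}.2) and Mayer--Vietoris, $H^2(W,\Q)=H^2(\D,\Q)=0$. Therefore
$$
H_2(W,\partial W;\Z)\cong H^2(W,\Z)=0,
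$$
and so $H_1(\partial W,\Z)=0$. That is, $\partial W$ is a disjoint union of
integral homology spheres.

The link $L$ of a vertex is a compact, connected $3$-manifold contained in
$\partial W$. If it is closed, it is one of these homology spheres. Otherwise
(\ref{local.say}.2) shows that $\partial L$ is a single $2$-sphere, and then $L$
is acyclic by Mayer--Vietoris. Thus $\D$ is an integral homology manifold with
boundary. \qed
\end{say}

\section{A singular example}

In Corollary \ref{tors.cor} one cannot replace $X_t^{\sm}$ by $X_t$.

\begin{exmp}\label{terminal.exmp}
Let $(x_i{:}y_i)$ be coordinates on the factors of $(\mathbb P^1)^4$, and let
$\iota$ exchange $x_i$ and $y_i$ for $i=1,2,3$. The $\iota$-invariant forms of
degree $(2,2,2,2)$ have no common zeros. For a general one $h$, consider the
family
$$
Y_t:=\bigl(x_1y_1x_2y_2x_3y_3x_4y_4=t\,h\bigr).
$$
Its general member is a smooth, simply connected Calabi--Yau threefold on which
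$\iota$ has $16$ isolated fixed points. The central fiber is the toric boundary,
and the total space is smooth at the generic points of its strata. So the dual
complex of a dlt modification is the boundary of the $4$-dimensional cross
polytope. We write it as the join $S^2*S^0$. The involution acts by the
antipodal map on $S^2$ and trivially on $S^0$.

Let $E$ be a fixed elliptic curve and set $X_t:=(Y_t\times E)/(\iota,-1)$. The
singularities of this fourfold are of type $\frac12(1,1,1,1)$, so they are
terminal. We have $K_{X_t}\sim0$ and $H^i(X_t,\mathcal O_{X_t})=0$ for $0<i<4$.
Moreover, $X_t$ is simply connected, since the group $\Z^2\rtimes\Z/2$ acting on
$Y_t\times\C$ is generated by elements with fixed points.

The dual complex of this degeneration is
$$
(S^2*S^0)/\iota=\mathbb{RP}^2*S^0,
$$
the suspension of $\mathbb{RP}^2$. Here $k=3<n=4$, and the second homology group
is $\Z/2$.
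\end{exmp}

\end{document}
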